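\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{enumerate}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

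\begin{document}

\title{Rotations with divergence-free Curl are constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Ginster and Acharya proved that a rotation field on a three-dimensional domain is constant if its $\curl$ is constant. We extend this theorem to every dimension and weaken its hypothesis. A measurable field $R:\Omega\to SO(n)$ on a connected open set $\Omega\subseteq\R^n$ is constant as soon as $\Div\Curl R$ vanishes, or is merely a polynomial. For $n=3$ this is a condition on $\curl\curl R$ alone.

For constant $\Curl$ we also prove the optimal quantitative statement in all dimensions. The least $L^p$-distance to $SO(n)$ among all matrix fields with constant $\Curl$ equal to $\alpha$ is comparable to $\min\{|\alpha|,|\alpha|^2\}$, for every $1\le p\le\infty$. This yields a rigidity estimate for incompatible fields in which a constant may be subtracted from the $\Curl$, with the sharp exponent $\frac12$.
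\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A deformation of a connected body whose gradient is a rotation at every point is a rigid motion. This classical fact was shown to be stable under weak convergence by Reshetnyak \cite{Re67} and was made quantitative by Friesecke, James and M\"uller \cite{FJM02}: if $\Omega\subseteq\R^n$ is a bounded connected Lipschitz domain, then for every $u\in W^{1,2}(\Omega;\R^n)$ there is $Q\in SO(n)$ with
\begin{equation}\label{eq:FJM}
\|\nabla u-Q\|_{L^2(\Omega)}\le C(\Omega)\,\|\dist(\nabla u,SO(n))\|_{L^2(\Omega)}.
\end{equation}
For fields that are not gradients the $\Curl$ enters as an error term. Let $1^*=\frac n{n-1}$. On the same domains, for every $F\in L^{1^*}(\Omega;\R^{n\times n})$ whose $\Curl$ is a bounded measure there is $Q\in SO(n)$ with
\begin{equation}\label{eq:CG}
\|F-Q\|_{L^{1^*}(\Omega)}\le C(\Omega)\left(\|\dist(F,SO(n))\|_{L^{1^*}(\Omega)}+|\Curl F|(\Omega)\right).
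\end{equation}
This is due to M\"uller, Scardia and Zeppieri \cite{MSZ14} for $n=2$ and to Conti and Garroni \cite{CG21} in general, after a weak-type version by Lauteri and Luckhaus \cite{LL17}.

These estimates do not detect that some non-zero values of the $\Curl$ are impossible for a rotation field. Acharya \cite{A19} found that a $C^2$ rotation field in the plane with constant $\curl$ is constant. Li \cite{Li20} considered three dimensions under an additional structural assumption. Ginster and Acharya \cite{GA} then proved the three-dimensional statement for all measurable rotation fields. To our knowledge their theorem is the strongest one available. Its proof rests on the sign of a quadratic form, and the corresponding form is degenerate for $n=4$ and indefinite for $n\ge5$, see Remark \ref{rem:lowdim}. A related problem, in which the flat metric is one of the unknowns, was studied by Bryant and Clelland \cite{BC20}.

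Our main result, Theorem \ref{thm:main}, holds in every dimension $n\ge2$ and on every connected open set $\Omega\subseteq\R^n$:
\begin{center}
\emph{If $R:\Omega\to SO(n)$ is measurable and $\Div\Curl R=\Delta R-\nabla\div R$\\ is a polynomial, then $R$ is constant.}
\end{center}
This covers constant $\Curl$, polynomial $\Curl$, and divergence-free $\Curl$. The last case is the heart of the matter. It says that the rows of a non-constant rotation field cannot all be vector potentials of source-free magnetic fields, even locally. For $n\ge3$ it excludes an infinite-dimensional space of values of $\Curl R$. One cannot go on to assume only that $\Curl R$ is harmonic, or rational, see Example \ref{ex:harmonic}.

For constant $\Curl$ there is a short proof, which gives the pointwise inequality
\begin{equation}\label{eq:pointwise}
|\nabla R|^2\le 6n^{3/2}\,|\nabla\Curl R|.
\end{equation}
The divergence-free case needs a global argument, although the statement is local. We show that a non-constant solution can be continued analytically as long as $\div R$ stays bounded. After removing degenerate directions, we find that $\div R$ maps the maximal continuation homeomorphically onto a punctured Euclidean space. This determines the volume growth of the continuation, and that growth contradicts a flux inequality.

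It was observed in \cite{GA} that \eqref{eq:CG} becomes false if a constant is subtracted from $\Curl F$. We determine what is true instead. For constant $\alpha$ and $1\le p\le\infty$ we prove in Theorem \ref{thm:scaling} that
\begin{equation}\label{eq:scalingintro}
\inf\left\{\|\dist(F,SO(n))\|_{L^p(\Omega)}:\Curl F=\alpha\right\}\sim\min\{|\alpha|,|\alpha|^2\}.
\end{equation}
It follows that a constant may be subtracted in \eqref{eq:CG} if the square root of the right-hand side is added, and that no better power is possible (Theorem \ref{thm:estimate}).

In the theory of dislocations $\Curl F$ is the dislocation density. The theorem of \cite{GA} then says that a single-well material with a non-zero uniform density cannot be stress-free, whereas it is stress-free in the linear theory \cite{A19}. By our main result the same holds for every non-zero polynomial or divergence-free density. By \eqref{eq:scalingintro} the least elastic energy $\int_\Omega\dist^2(F,SO(n))\,dx$ of a small uniform density $\alpha$ is of order exactly $|\alpha|^4$. We do not prove a quantitative version of the divergence-free case, and we do not address the question on multiple wells raised in \cite{GA}.

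The paper is arranged as follows. Section \ref{sec:notation} fixes the notation. Section \ref{sec:constant} treats constant $\Curl$, and Section \ref{sec:divfree} contains the proof of the main result. The quantitative estimates are proved in Section \ref{sec:estimate}, which does not depend on Section \ref{sec:divfree}.

\section{Notation}\label{sec:notation}

Throughout, $n\ge2$, $e_1,\dots,e_n$ is the standard basis, $\partial_v=\sum_iv_i\partial_i$, and $|\cdot|$ is the Euclidean norm of a vector or tensor. We write $A:B=\tr(A^TB)$ and $A_{sym}=\frac12(A+A^T)$. The skew-symmetric matrices form the space $Skew(n)$. For $w=(w_1,\dots,w_n)\in Skew(n)^n$ we set $w_v=\sum_iv_iw_i$. Balls are denoted by $B_r(x)$, and $B_r=B_r(0)$. Unless stated otherwise, the positive constants $c,C$ depend only on $n$ and on the degree $d$ introduced in Section \ref{sec:divfree}.

Differential operators act on the rows of a matrix field, in the sense of distributions:
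\[
(\div F)_a=\sum_j\partial_jF_{aj},\qquad(\Curl F)_{aij}=\partial_iF_{aj}-\partial_jF_{ai},\qquad(\Div\alpha)_{aj}=\sum_i\partial_i\alpha_{aij}.
\]
Thus $\Curl F$ takes values in $\A=\{\alpha\in\R^{n\times n\times n}:\alpha_{aij}=-\alpha_{aji}\}$, and
\[
\Div\Curl F=\Delta F-\nabla\div F,\qquad\Delta\Curl F=\Curl\Div\Curl F.
\]
For $n=3$ one has $\Div\Curl=-\curl\curl$. Matrices act on the first index of elements of $\A$.

The linear map $Skew(n)^n\to\A$ given by $\alpha_{aij}=(w_i)_{aj}-(w_j)_{ai}$ is an isomorphism. Its inverse $L=(L_1,\dots,L_n)$ is given by $2(L_i\alpha)_{aj}=\alpha_{aij}+\alpha_{iaj}+\alpha_{jai}$. For a smooth field $R$ with values in $SO(n)$ we write
\begin{gather*}
\alpha=\Curl R,\qquad f=\Div\Curl R,\qquad\omega_i=R^T\partial_iR\in Skew(n),\\
\phi=\div R,\qquad H=R^T\phi=\sum_i\omega_ie_i,\qquad h=|H|=|\phi|.
\end{gather*}
Since $(R^T\alpha)_{aij}=(\omega_i)_{aj}-(\omega_j)_{ai}$, we have
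\begin{equation}\label{eq:DR}
\omega=L(R^T\alpha),\qquad\partial_iR=R\,L_i(R^T\alpha).
\end{equation}
In particular $|\nabla R|=|\omega|$ is comparable to $|\alpha|$. Formula \eqref{eq:DR} appears in \cite[Section 5]{GA}; see also \cite{NM08}. From \cite[Section 5]{GA} we also use the following regularity theorem, valid in all dimensions: \emph{a measurable field $R:\Omega\to SO(n)$ whose distributional $\Curl$ is smooth is itself smooth}, after modification on a null set.

\section{Rigidity for Rotation Fields with Constant Curl}\label{sec:constant}

We use the linearized Ricci operator. For a matrix field $G$ and a unit vector $v$ let
\[
\cR_v[G]=\sum_i\left(v\cdot\partial_i^2G\,v+e_i\cdot\partial_v^2G\,e_i-v\cdot\partial_i\partial_vG\,e_i-e_i\cdot\partial_i\partial_vG\,v\right).
\]
Then $\cR_v[G^T]=\cR_v[G]$, and
\begin{equation}\label{eq:RicciCurl}
\cR_v[G]=v\cdot(\Div\Curl G)v+\sum_{i,j}v_j\,\partial_v(\Curl G)_{iji}.
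\end{equation}
Hence $|\cR_v[G]|\le2\sqrt n\,|\nabla\Curl G|$, and $\cR_v$ annihilates $\Curl$-free fields and their transposes. If $W(x)=\sum_ix_iw_i$ with $w\in Skew(n)^n$, then direct differentiation gives
\begin{equation}\label{eq:RicciW}
\cR_v[W^TW]=2\cQ_v(w),
\end{equation}
where
\[
\cQ_v(w)=\sum_i\left(|w_iv|^2+|w_ve_i|^2-w_iv\cdot w_ve_i\right)-w_vv\cdot\sum_iw_ie_i.
\]
The following lemma exploits the freedom to choose $v$ depending on $w$.

\begin{lemma}\label{lem:algebra}
Every $w\in Skew(n)^n$ satisfies $|w|^2\le3n\max_{|v|=1}\cQ_v(w)$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum and $H=\sum_iw_ie_i$. Summation over $v=e_1,\dots,e_n$ gives
\[
nM\ge2|w|^2-\sum_{i,j}w_ie_j\cdot w_je_i-|H|^2\ge|w|^2-|H|^2.
\]
This suffices if $H=0$. Otherwise let $\nu=H/|H|$. Then $w_\nu\nu\cdot H=0$, because $w_\nu$ is skew-symmetric. Using $|a|^2+|b|^2-a\cdot b\ge\frac34|a|^2$ and $|H|=-\sum_ie_i\cdot w_i\nu$ we obtain
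\[
M\ge\cQ_\nu(w)\ge\frac34\sum_i|w_i\nu|^2\ge\frac3{4n}|H|^2.
\]
Hence $|w|^2\le nM+\frac43nM$.
\end{proof}

\begin{theorem}\label{thm:constant}
Let $\Omega\subseteq\R^n$ be open and connected. Every $R\in C^2(\Omega;SO(n))$ satisfies \eqref{eq:pointwise}. In particular, every measurable $R:\Omega\to SO(n)$ with constant $\Curl$ is constant.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{eq:pointwise} at $x=0$ when $R(0)=Id$. Write $R=Id+W+P+o(|x|^2)$, where $W=\sum_ix_i\omega_i(0)$ and $P$ is quadratic. From $R^TR=Id$ we get $P+P^T=-W^TW$. By \eqref{eq:RicciW},
\[
\cQ_v(\omega(0))=-\cR_v[R](0)\le2\sqrt n\,|\nabla\Curl R(0)|.
\]
Lemma \ref{lem:algebra} gives \eqref{eq:pointwise}. The last assertion follows from the regularity theorem quoted in Section \ref{sec:notation}.
\end{proof}

\section{Rigidity for Rotation Fields with Divergence-Free Curl}\label{sec:divfree}

In this section all domains are open and connected. For an integer $d\ge0$ let $\cS_d(\Omega)$ be the set of measurable fields $R:\Omega\to SO(n)$ for which $f=\Div\Curl R$ is a polynomial of degree at most $d$. If $f=0$ we call $R$ a \emph{solution}. Both notions are invariant under translations, dilations, and the maps $R\mapsto Q_1R(Q_2\,\cdot)Q_2$ with $Q_1,Q_2\in SO(n)$.

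\subsection{A Simple Argument for $\Omega=\R^n$}

\begin{proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\alpha:B_r\to\A$ be real-analytic, and let $R$ be a smooth rotation field with $\Curl R=\alpha$ near $0$. Then $R$ coincides near $0$ with a real-analytic field $\tilde R:B_r\to SO(n)$ such that $\Curl\tilde R=\alpha$ in $B_r$.
\item The elements of $\cS_d(\Omega)$ are real-analytic, and $\cS_d(\Omega)$ is compact in $C^\infty_{loc}(\Omega)$.
\item Every element of $\cS_d(\R^n)$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $x\in B_r$ consider the initial value problem
\[
Y'(t)=Y(t)\sum_ix_iL_i\big(Y(t)^T\alpha(tx)\big),\qquad Y(0)=R(0).
\]
The right-hand side is tangent to the compact manifold $SO(n)$, so $Y$ exists on $[0,1]$. The field $\tilde R(x)=Y(1)$ is real-analytic, since solutions of analytic differential equations depend analytically on parameters. For small $x$ we have $Y(t)=R(tx)$ by \eqref{eq:DR}. So $\tilde R=R$ near $0$, and $\Curl\tilde R=\alpha$ in $B_r$ by the identity theorem.

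(ii) As $\Delta\alpha=\Curl f$, the field $\alpha$ is the sum of a polynomial and a harmonic function. Hence $R$ is smooth, and it is real-analytic by (i). Since $|R|=\sqrt n$, the distributions $\alpha$ and $f$ are bounded in $W^{-1,\infty}$ and $W^{-2,\infty}$. The polynomials $f$ therefore have bounded coefficients. Interior estimates for the Laplacian give locally uniform bounds for all derivatives of $\alpha$, and \eqref{eq:DR} does the same for $R$. The set $\cS_d(\Omega)$ is clearly closed.

(iii) By (ii), applied to $R(x_0+\lambda\,\cdot)\in\cS_d(B_1)$, we have $\lambda|\nabla R(x_0)|\le C$ for all $\lambda>0$.
\end{proof}

Parts (i) and (iii) give a second proof that rotation fields with constant $\Curl$ are constant, and it applies to polynomial $\Curl$ as well. If only $f$ is prescribed, the difficulty is that $\alpha$ need not have an extension to $\R^n$.

\subsection{Continuation of Rotation Fields}

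We first collect the identities on which the proof is based.

\begin{proposition}\label{prop:identities}
Every smooth rotation field satisfies the following.
\begin{enumerate}[(i)]
\item $(R^T\nabla\phi)_{sym}=\sum_i\omega_i^2-(R^Tf)_{sym}$.
\item $v\cdot\partial_vH=-\sum_i|\omega_iv|^2-v\cdot\omega_vH-v\cdot R^Tfv$ for all $v\in\R^n$.
\item $\div H=h^2-|\omega|^2-R:f$.
\item $\Theta:=|\omega|^2+\frac12|\alpha|^2-h^2+2R:f=0$.
\item If $f=0$ and $\xi\in\R^n$, then $X=R^T\xi$ and $\psi=\xi\cdot\phi$ satisfy $\Delta X=\nabla\psi$ and $X\cdot\nabla\psi=-|\nabla X|^2$.
\end{enumerate}
In particular, solutions satisfy $\div H=h^2-|\omega|^2=\frac12|\alpha|^2$.
\end{proposition}

\begin{proof}
From $\Delta(R^TR)=0$ we get $(R^T\Delta R)_{sym}=\sum_i\omega_i^2$. Since $\nabla\phi=\Delta R-f$, this is (i). As $R^T\partial_v\phi=\partial_vH+\omega_vH$, (ii) follows, and (iii) is its trace. Next, we have
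\begin{equation}\label{eq:flat}
\partial_i\omega_j-\partial_j\omega_i=\omega_j\omega_i-\omega_i\omega_j.
\end{equation}
We take the $(i,j)$ entry and sum over $i,j$. Since $|\alpha|^2=\sum_{i,j}|\omega_ie_j-\omega_je_i|^2$, the result is
\[
2\div H=h^2-\sum_{i,j}\omega_ie_j\cdot\omega_je_i=h^2-|\omega|^2+\tfrac12|\alpha|^2.
\]
Comparison with (iii) gives (iv). Finally, (v) follows from $\Delta R=\nabla\phi$ and $\Delta|X|^2=0$.
\end{proof}

\begin{remark}\label{rem:lowdim}
For $n\le3$ one has $h^2\le|\omega|^2$, see \eqref{eq:hN} below. Then (iv) shows at once that solutions are constant. For constant $\curl$ this is essentially the argument of \cite{GA}. In general, at a point where $\omega_ie_j=\delta_{ij}u-u_je_i$ with $u\in\R^n$, one finds
\[
|\omega|^2+\tfrac12|\alpha|^2-h^2=(n-1)(4-n)|u|^2.
\]
So this argument fails for all $n\ge4$.
\end{remark}

We say that $R\in\cS_d(\Omega)$ \emph{extends} to a ball around $x_0\in\Omega$ if it coincides near $x_0$ with an element of $\cS_d$ on that ball. By analyticity the extension is unique and has the same $f$. We set
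\[
\Lambda(x)=\sum_{j=0}^{d+1}|\nabla^j\alpha(x)|^{\frac1{j+1}}.
\]
Like $h$, this quantity is multiplied by $\lambda$ when $R$ is replaced by $R(\lambda\,\cdot)$.

\begin{proposition}\label{prop:continuation}
There is $c_0=c_0(n,d)>0$ such that every $R\in\cS_d(\Omega)$ extends to $B_r(x_0)$ whenever $x_0\in\Omega$ and $r\Lambda(x_0)\le c_0$. In particular, if $\Lambda$ vanishes at one point, then $R$ is constant.
\end{proposition}

\begin{proof}
We may assume $x_0=0$, $r=1$ and $R(0)=Id$. Let $u^{(j)}$ denote the homogeneous part of degree $j$ of the Taylor series of $u$ at $0$. Let $\|\cdot\|_p$ be the $L^p$-norm on the unit sphere with normalized measure. We use three standard facts about a homogeneous polynomial $P$ of degree $j$. The first two are
\[
\|P\|_\infty\le(j+1)^{n/2}\|P\|_2,\qquad\|\nabla P\|_2\le C(j+1)\|P\|_2.
\]
The third is that a harmonic $P$ is orthogonal on the sphere to all polynomials of lower degree. Note that $\alpha^{(j)}$ is harmonic for $j\ge d+2$.

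Put $b_j=\|\alpha^{(j)}\|_2$ and $s=n+3$. We claim that for a sufficiently small $\eps=\eps(n,d)>0$ the inequality
\begin{equation}\label{eq:induction}
b_j\le\eps(j+1)^{-s}
\end{equation}
holds for all $j$, provided that it holds for $j\le d+1$. This proviso is met if $c_0$ is small. Given the claim, $\sum_j\alpha^{(j)}$ converges uniformly in $B_1$ to the sum of a polynomial and a harmonic function. Proposition \ref{prop:basic} (i) then provides the extension. The last assertion follows from Proposition \ref{prop:basic} (iii).

\emph{Step 1: Expansion in terms of $\alpha$.} By a \emph{term} of length $p$ with indices $J=(j_1,\dots,j_p)$ we mean a homogeneous polynomial
\[
T(x)\big[\beta_{j_1}(x),\dots,\beta_{j_p}(x)\big].
\]
Here $T(x)$ is a $p$-linear map whose coefficients are homogeneous polynomials and whose norm is at most $C^p$ on the sphere. Each $\beta_j$ is either $\alpha^{(j)}$ or $f^{(j-1)}=\Div\alpha^{(j)}$. The latter vanishes for $j\ge d+2$, so in both cases $\|\beta_j\|_2\le Cb_j$. The \emph{weight} of $J$ is $\sum_i(j_i+1)$.

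By \eqref{eq:DR} we have $\sum_ix_i\partial_iR=R\sum_ix_iL_i(R^T\alpha)$. Comparing homogeneous parts shows that $R^{(\ell)}=\sum_JR_J$, where $J$ runs over the tuples of weight $\ell$, $R_\emptyset=Id$, and
\[
R_J=\frac1\ell\sum_{J=(J',J'',j)}R_{J'}\sum_ix_iL_i\big(R_{J''}^T\alpha^{(j)}\big).
\]
A tuple of length $p$ has $p\le\ell$ such decompositions. So by induction $R_J$ is a term, with a constant $C$ that does not depend on $J$.

Let $E=(\nabla H)_{sym}$. By Proposition \ref{prop:identities} (ii), $E+(R^Tf)_{sym}$ is a quadratic expression in $\omega=L(R^T\alpha)$. Multiplying out, we see that $\omega^{(m)}$ and $E^{(m-1)}$ are sums of terms of weight $m+1$, and that $\Theta^{(2m)}$ is a sum of terms of weight $2m+2$. Each tuple of length $p$ occurs at most $C^p$ times.

From now on let $m\ge d+2$, and assume \eqref{eq:induction} for $j<m$. By the choice of $s$,
\begin{equation}\label{eq:summable}
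\sum_{j<m}(j+2)\|\beta_j\|_\infty\le C\eps.
\end{equation}

\emph{Step 2: The contribution of $H$ is small.} The only term of length one in $\omega^{(m)}$ is $L\alpha^{(m)}$, and there is none in $E^{(m-1)}$. In a term of length $p\ge2$ and weight $m+1$ all indices are less than $m$. The largest index $j$ is determined by the others and satisfies $j+1\ge(m+1)/p$. We estimate the corresponding factor in $L^2$ and the others by \eqref{eq:summable}. For small $\eps$ this gives
\begin{equation}\label{eq:small}
\|\omega^{(m)}-L\alpha^{(m)}\|_2+\|E^{(m-1)}\|_2\le\sum_{p\ge2}\frac{C^pp^{s+1}\eps^p}{(m+1)^s}\le\frac{C\eps^2}{(m+1)^s}.
\end{equation}
Euler's identity for homogeneous functions yields
\[
(m-1)H^{(m)}=2E^{(m-1)}x-\frac1m\nabla\big(x\cdot E^{(m-1)}x\big).
\]
As $m\ge2$, it follows that $\|H^{(m)}\|_2\le C\|E^{(m-1)}\|_2$. By \eqref{eq:small}, the polynomial $\tilde H=\sum_i(L_i\alpha^{(m)})e_i$ thus satisfies
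\begin{equation}\label{eq:Htilde}
\|\tilde H\|_2\le C\eps^2(m+1)^{-s}.
\end{equation}

\emph{Step 3: Averaging the identity $\Theta^{(2m)}=0$ over the sphere.} A term with an index $j>m$ is linear in the harmonic polynomial $\alpha^{(j)}$, with coefficients of degree $2m-j<j$. Its average is zero. So only terms with all indices at most $m$ contribute. Those of length at most two have $J=(m,m)$, and they add up to
\[
|L\alpha^{(m)}|^2+\tfrac12|\alpha^{(m)}|^2-|\tilde H|^2.
\]
Consider a term of length $p\ge3$. Call its two largest indices $j_1\ge j_2$; there are at most $p^2$ choices for their positions. Then
\[
(m-j_1)+(m-j_2)=\sum_{i\ge3}(j_i+1).
\]
Hence $j_2<m$, and for given $j_3,\dots,j_p$ there are at most $\prod_{i\ge3}(j_i+2)$ possible pairs $(j_1,j_2)$. Moreover $j_1+1\ge j_2+1\ge(m+1)/p$, because $j_1\le m$. Let $\mu=\max\{\eps,(m+1)^sb_m\}$. We estimate the factors with indices $j_1,j_2$ in $L^2$ and the others by \eqref{eq:summable}. Together with \eqref{eq:Htilde} this gives
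\[
\frac12b_m^2\le\|\tilde H\|_2^2+\sum_{p\ge3}\frac{C^pp^{2s+2}\mu\,\eps^{p-1}}{(m+1)^{2s}}\le\frac{C\mu\eps^2}{(m+1)^{2s}},
\]
with $C$ independent of $m$. If $\mu>\eps$, this reads $\mu\le C\eps^2$, which is impossible for small $\eps$. So \eqref{eq:induction} holds for $j=m$.
\end{proof}

For solutions we take $d=0$. The next lemma allows us to replace $\Lambda$ by $h$.

\begin{lemma}\label{lem:zeros}
If $R$ is a non-constant solution, then $h>0$ everywhere.
\end{lemma}

\begin{proof}
Suppose that $H(0)=0$. Since $|\omega|\le h$ by Proposition \ref{prop:identities}, we have $\omega(0)=0$. By part (ii) of that proposition, $K=\nabla H(0)$ is skew-symmetric. If $K=0$, then $\alpha=O(|x|^2)$ and $\Lambda(0)=0$, so $R$ is constant. Assume therefore that $P=(\ker K)^\perp$, which is the range of $K$, is non-trivial.

Let $w=\omega^{(1)}$ be the linear part of $\omega$. Then $|w(x)|\le|Kx|$, and $w_v(x)=w_x(v)$ by \eqref{eq:flat}. Hence $w_v\equiv0$ for $v\in\ker K$. Put $Y=H^{(3)}$. The quadratic part of Proposition \ref{prop:identities} (ii) is
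\[
v\cdot\nabla Y(x)v=-\sum_i|w_i(x)v|^2-v\cdot w_v(x)Kx.
\]
The last term vanishes for $v\in\ker K$ and for $v=Kx$. So in both cases $v\cdot\nabla Y(x)v\le0$. Let $\div_PY$ be the trace of $\nabla Y$ over $P$. Using $h\le C|\alpha|$ we obtain
\begin{equation}\label{eq:signs}
\div_PY\ge\div Y=\tfrac12|\alpha^{(1)}|^2\ge c|Kx|^2,\qquad Kx\cdot\nabla Y\,Kx\le0.
\end{equation}
We integrate over $P$ with the Gaussian weight $g=e^{-|Kx|^2/2}$. The vector field $Kx$ is tangent to $P$, is divergence-free on $P$, and satisfies $Kx\cdot\nabla g=0$. Since $Kx\cdot\nabla Y\,Kx=Kx\cdot\nabla(Y\cdot Kx)+Y\cdot K^TKx$, two integrations by parts give
\[
\int_P(Kx\cdot\nabla Y\,Kx)\,g\,dx=\int_P(Y\cdot K^TKx)\,g\,dx=\int_P(\div_PY)\,g\,dx.
\]
By \eqref{eq:signs} the left-hand side is non-positive and the right-hand side is positive, a contradiction.
\end{proof}

\begin{corollary}\label{cor:radius}
There are $r_0,C_1,C_2,\ldots>0$, depending only on $n$, with the following property. Every non-constant solution defined near $x_0$ extends to $B_{2r_0/h(x_0)}(x_0)$, and $|\nabla^jR|\le C_jh(x_0)^j$ in $B_{r_0/h(x_0)}(x_0)$ for all $j\ge1$.
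\end{corollary}

\begin{proof}
Solutions with $\Lambda(0)=1$ extend to $B_{c_0}$ and form a compact set there. On this set $h(0)$ is positive by Lemma \ref{lem:zeros}, hence bounded below. By scaling, $\Lambda\le Ch$ for all solutions. Now apply Propositions \ref{prop:continuation} and \ref{prop:basic} (ii).
\end{proof}

\subsection{The General Result}

By Proposition \ref{prop:identities} (v), the function $\xi\cdot\phi$ is non-increasing along the integral curves of $R^T\xi$. We first examine what happens if it is not strictly decreasing. The argument is in the spirit of the splitting theorem of Cheeger and Gromoll \cite{CG71}. For a solution $R$ let
\[
V(R)=\{v\in\R^n:Rv\text{ is constant}\}.
\]

\begin{lemma}\label{lem:splitting}
Let $R$ be a non-constant solution, $|\xi|=1$ and $X=R^T\xi$. Suppose that $\nabla X=0$ along a non-trivial arc of an integral curve of $X$, and let $v$ be the constant value of $X$ on this arc. Then there is a non-constant solution $R_\infty$ with $V(R_\infty)\supseteq V(R)+\R v$.
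\end{lemma}

\begin{proof}
We may assume that the arc is a segment of the line $\R v$. We continue $R$ analytically along this line as far as possible. The identities $X=v$ and $\nabla X=0$ persist on the line.

Let $\psi=\xi\cdot\phi$. Differentiating $X\cdot\nabla\psi=-|\nabla X|^2$ shows that $\partial_v\nabla\psi=0$ on the line. So $\nabla\psi$ equals a constant vector $b$ there. On the line we also have $\omega_iv=-\partial_iX=0$. Proposition \ref{prop:identities} (i) then gives
\[
R^T\partial_v\phi=-(\nabla\phi)^TRv=-b.
\]
Thus $h=|\phi|$ is Lipschitz along the line with constant $|b|$. By Corollary \ref{cor:radius} the continuation exists along the whole line. Moreover $h$ has a positive lower bound there: if $b=0$ it is constant, and otherwise $|b|\le|\nabla\phi|\le Ch^2$.

We may assume that $h$ is also bounded above on the line. Indeed, if $\lambda_j=h(t_jv)\to\infty$, consider the solutions $R(t_jv+\cdot/\lambda_j)$. Their functions $h_j$ satisfy $|h_j(tv)-1|\le|b||t|/\lambda_j^2$. By Corollary \ref{cor:radius} a subsequence converges locally smoothly in a tube around the line. The limit is a solution with $h=1$ and $X=v$ on the line, and its space $V$ contains $V(R)$. We replace $R$ by this limit.

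By Corollary \ref{cor:radius}, $R$ is now a solution with bounded derivatives in a tube $\{tv+y:t\in\R,\ y\in D\}$, where $D$ is a ball in $v^\perp$ centred at $0$. The function $g=1-X\cdot v=\frac12|X-v|^2$ is non-negative, vanishes on the axis, and satisfies $\Delta g=-\partial_v\psi$. For $G_T(y)=\int_0^Tg(tv+y)\,dt$ we therefore have
\[
G_T(0)=0,\qquad\Delta_yG_T=-\big[(\psi+\partial_vg)(tv+y)\big]_{t=0}^{t=T}.
\]
The right-hand side is bounded independently of $T$. By the mean value inequality, so is $\int_DG_T\,dy$. Hence $g$ is integrable over the half-tube $\{t>0\}$. A subsequence of the translates $R(\cdot+jv)$ thus converges to a solution $R_\infty$ with $R_\infty v\equiv\xi$. It satisfies $V(R_\infty)\supseteq V(R)$, and it is non-constant because $h$ is bounded below on the axis.
\end{proof}

\begin{theorem}\label{thm:divfree}
Let $\Omega\subseteq\R^n$ be open and connected. Every measurable $R:\Omega\to SO(n)$ with $\Div\Curl R=0$ is constant.
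\end{theorem}

\begin{proof}
Suppose that non-constant solutions exist. Let $n-k$ be the largest dimension of $V(R)$ among all of them, on all domains. Then $k\ge1$. Let $\cC$ be the class of non-constant solutions with $Re_i=e_i$ for all $i>k$. It is non-empty by rotational invariance. It is preserved by translations, dilations, analytic continuation and passage to non-constant limits.

We identify $\R^k$ with the span of $e_1,\dots,e_k$. For $R\in\cC$ we have $V(R)=(\R^k)^\perp$. The fields $\phi$ and $H$ take values in $\R^k$, and so do the matrices $\omega_i$ as linear maps. The same is true of $R^T\xi$ for $\xi\in\R^k$.

\emph{Step 1: A flux inequality.} Let $R\in\cC$, $\nu=H/h$ and $N=\sum_{i=1}^n|\omega_i\nu|^2$. The linear map $u\mapsto\omega_u\nu$ has trace $-h$, and its range lies in $\R^k\cap\nu^\perp$. Moreover $|A|^2\ge2|A\nu|^2$ for all $A\in Skew(n)$. Hence
\begin{equation}\label{eq:hN}
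h^2\le(k-1)N,\qquad2N\le|\omega|^2.
\end{equation}
Proposition \ref{prop:identities} and Lemma \ref{lem:zeros} now give
\[
0<\tfrac12|\alpha|^2=\div H=h^2-|\omega|^2\le(k-3)N.
\]
In particular $k\ge4$ and $0<N\le h^2$. Proposition \ref{prop:identities} (ii) with $v=\nu$ gives $\partial_\nu h=-N$. Consequently
\begin{equation}\label{eq:flux}
H\cdot\nabla h=-hN,\qquad\div(h^{k-3}H)\le0.
\end{equation}
Since $H$ takes values in $\R^k$, these relations involve only derivatives along $\R^k$.

\emph{Step 2: The restriction of $\phi$ to $\R^k$ is uniformly locally invertible.} Let $R\in\cC$ with $h(0)=1$. By Corollary \ref{cor:radius} such fields form a compact family on $B_{2r_0}$. For $z\in\R^k$ near $0$ and small $\xi\in\R^k$, follow the integral curve of $R^T\xi$ from $z$ for unit time. This defines a map $\xi\mapsto z+R(z)^T\xi+O(|\xi|^2)$ into $\R^k$ with uniform $C^2$-bounds. By the inverse function theorem there is $r_1\in(0,r_0)$, independent of $R$, with the following property. Any two distinct points $z,z'$ in the closure of $D=B_{r_1}\cap\R^k$ are joined by an integral curve $\gamma:[0,1]\to B_{r_0}$ of $X=R^T\xi$, for some $\xi\in\R^k\setminus\{0\}$. Proposition \ref{prop:identities} (v) yields
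\[
\xi\cdot\big(\phi(z')-\phi(z)\big)=-\int_0^1|\nabla X(\gamma(t))|^2\,dt.
\]
The integral does not vanish. Otherwise Lemma \ref{lem:splitting} would apply with some $v\in\R^k\setminus\{0\}$, contrary to the maximality of $n-k$.

So $\phi$ is injective on $\overline D$. By compactness there is $\delta\in(0,1)$, independent of $R$, such that $|\phi-\phi(0)|\ge\delta$ on the boundary of $D$ in $\R^k$. By invariance of domain, $\phi$ maps $D$ homeomorphically onto an open subset of $\R^k$, which contains the ball of radius $\delta$ around $\phi(0)$.

\emph{Step 3: Global invertibility.} Fix $R\in\cC$ defined near $0$. Let $U$ be the space of all germs that arise from $R$ by analytic continuation along paths in $\R^k$. These are germs of functions of $n$ variables at points of $\R^k$. With its usual topology, $U$ is a connected Hausdorff manifold of dimension $k$. The projection to the base point is a local homeomorphism $U\to\R^k$, and it equips $U$ with a flat metric. We regard $\phi$, $H$, $h$ and $N$ as functions on $U$. Then \eqref{eq:flux} holds on $U$, and $\phi$ maps $U$ to $\R^k\setminus\{0\}$.

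By Step 2 and scaling, every $x\in U$ has an open neighbourhood $U_x$ that $\phi$ maps homeomorphically onto the ball of radius $\delta|\phi(x)|$ around $\phi(x)$. Moreover $U_x$ is contained in a Euclidean disc of radius $r_1/h(x)$.

Let $p\in\R^k\setminus\{0\}$, and let $B'$ be the ball of radius $\delta|p|/4$ around $p$. Then $B'\subseteq\phi(U_x)$ for every $x\in\phi^{-1}(B')$. So every such $x$ lies on a continuous section of $\phi$ over $B'$, and $B'$ is evenly covered. Thus $\phi:U\to\R^k\setminus\{0\}$ is a covering map. As $k\ge4$, its target is simply connected, and $\phi$ is a homeomorphism.

It follows that the sets $U_\lambda=\{\lambda\le h\le2\lambda\}\subseteq U$ are compact and have non-empty interior for all $\lambda>0$. The annulus $\phi(U_\lambda)$ is covered by a number of balls $\phi(U_x)$, $x\in U_\lambda$, that does not depend on $\lambda$. Since $\phi$ is injective, we conclude that
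\begin{equation}\label{eq:volume}
\operatorname{vol}(U_\lambda)\le C\lambda^{-k}.
\end{equation}

\emph{Step 4: Conclusion.} Let $\zeta$ be a smooth non-decreasing function with $\zeta=0$ on $(0,1]$ and $\zeta=1$ on $[2,\infty)$. For $\lambda\ge1$ put $\chi(t)=\zeta(t)-\zeta(t/\lambda)\ge0$. Then $\chi(h)$ has compact support in $U$, and \eqref{eq:flux} gives
\[
0\ge\int_U\chi(h)\div(h^{k-3}H)=\int_U\chi'(h)\,h^{k-2}N.
\]
Using $N\le h^2$ and \eqref{eq:volume} we obtain
\[
0<\int_U\zeta'(h)\,h^{k-2}N\le\frac1\lambda\int_{U_\lambda}\zeta'(h/\lambda)\,h^{k-2}N\le\frac C\lambda.
\]
For large $\lambda$ this is a contradiction.
\end{proof}

A blow-up argument now yields our main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\Omega\subseteq\R^n$ be open and connected. Let $R:\Omega\to SO(n)$ be measurable, and assume that the distribution $\Div\Curl R$ is a polynomial. Then $R$ is constant.
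\end{theorem}

\begin{proof}
Let $R\in\cS_d(\Omega)$ and, without loss of generality, $0\in\Omega$. Let $\rho$ be the supremum of the radii of the balls around $0$ to which $R$ extends. If $\rho=\infty$, then $R$ is constant by Proposition \ref{prop:basic}. Suppose that $\rho<\infty$, and denote the extension to $B_\rho$ again by $R$.

Assume first that $\Lambda$ is bounded in $B_\rho$. By Proposition \ref{prop:continuation}, $R$ extends to balls of a fixed radius around all points of $B_\rho$. If two of these balls intersect, their intersection is convex and meets $B_\rho$, so the extensions agree on it. This contradicts the definition of $\rho$.

Hence there are $x_j\in B_\rho$ with $\lambda_j=\Lambda(x_j)\to\infty$. The fields $R_j=R(x_j+\cdot/\lambda_j)$ satisfy $\Lambda(0)=1$ and extend to $B_{c_0}$. Moreover
\[
\Div\Curl R_j=\lambda_j^{-2}f(x_j+\cdot/\lambda_j)\to0.
\]
By Proposition \ref{prop:basic} (ii) a subsequence converges to a solution with $\Lambda(0)=1$. This contradicts Theorem \ref{thm:divfree}.
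\end{proof}

If $\Curl R$ is constant or divergence-free, then it is harmonic. This weaker property does not imply rigidity.

\begin{example}\label{ex:harmonic}
Identify $\R^2$ with $\mathbb C$. For $z\ne0$ let
\[
R=\begin{pmatrix}a&b\\-b&a\end{pmatrix},\qquad a+ib=z/\bar z.
\]
The curls of the two rows are the imaginary and real parts of $(\partial_1-i\partial_2)(a+ib)=2/\bar z$. So $\Curl R$ is harmonic and rational, but $R$ is not constant. Adding an identity block gives such an example in every dimension.
\end{example}

\section{An Optimal Rigidity Estimate for Fields with Nearly Constant Curl}\label{sec:estimate}

In this section $\alpha\in\A$ is a constant, and $W_\alpha(x)=\sum_ix_iL_i\alpha$. This field is skew-symmetric and satisfies $\Curl W_\alpha=\alpha$. We combine Lemma \ref{lem:algebra} with \eqref{eq:FJM}. The use of \eqref{eq:FJM} to detect a curvature obstruction is familiar from non-Euclidean elasticity, see \cite{LP11,MS19}.

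We also need the following truncation result \cite[Proposition A.1]{FJM02}. For $u\in W^{1,1}(B_1;\R^n)$ and $\lambda>0$ there is a Lipschitz map $\tilde u$ such that
\begin{equation}\label{eq:truncation}
\|\nabla\tilde u\|_{L^\infty}\le C\lambda,\qquad\|\nabla u-\nabla\tilde u\|_{L^1}\le C\int_{\{|\nabla u|>\lambda\}}|\nabla u|\,dx.
\end{equation}

\begin{proposition}\label{prop:small}
There are $\eps_0,C>0$ such that every $F\in L^1(B_1;\R^{n\times n})$ with $\Curl F=\alpha$ and $|\alpha|\le\eps_0$ satisfies
\[
|\alpha|^2\le C\int_{B_1}\dist(F,SO(n))\,dx.
\]
\end{proposition}

\begin{proof}
Let $\eta$ denote the integral. We may assume $\eta\le|\alpha|^2\le1$ and $|W_\alpha|\le1$ in $B_1$. Write $F=W_\alpha+\nabla u$. Where $|\nabla u|>2\sqrt n+2$ we have $|\nabla u|\le2\dist(F,SO(n))$. By \eqref{eq:truncation} we may therefore replace $F$ by a field with the same $\Curl$ such that $|F|\le C$ and
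\begin{equation}\label{eq:bounded}
\|\dist(F,SO(n))\|_{L^2}^2+\|F^TF-Id\|_{L^1}\le C\eta.
\end{equation}
These properties and $|\alpha|$ do not change if $F$ is multiplied from the left by a constant rotation. So by \eqref{eq:FJM} we may assume in addition that $F=W_\alpha+\nabla u$ with $\|\nabla u-Id\|_{L^2}\le C|\alpha|$.

We improve this bound. Since $F$ is bounded,
\[
e^{-W_\alpha}F=\nabla u-W_\alpha(\nabla u-Id)+O(|\alpha|^2).
\]
As $e^{-W_\alpha}$ is a rotation, $\|\dist(\nabla u,SO(n))\|_{L^2}\le C\tau$ with $\tau=\sqrt\eta+|\alpha|^2\le2|\alpha|$. A second application of \eqref{eq:FJM} gives $Q\in SO(n)$ with $\|\nabla u-Q\|_{L^2}\le C\tau$. In particular $|Q-Id|\le C|\alpha|$. Let $W=W_{Q^T\alpha}$. Then $|Q^TW_\alpha-W|\le C|\alpha|^2$ in $B_1$, and therefore
\[
Q^TF=Id+W+Z,\qquad\Curl Z=0,\qquad\|Z\|_{L^2}\le C\tau.
\]
Consequently
\[
F^TF-Id=W^TW+(Z+Z^T)+(W^TZ+Z^TW+Z^TZ).
\]
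We apply $\cR_v$ and test with a fixed function in $C_c^\infty(B_1)$ of integral one. By \eqref{eq:RicciCurl} the term $Z+Z^T$ drops out. By \eqref{eq:RicciW} and \eqref{eq:bounded} we get, for all unit vectors $v$,
\[
\cQ_v\big(L(Q^T\alpha)\big)\le C(\eta+|\alpha|\tau+\tau^2).
\]
Lemma \ref{lem:algebra} now gives $|\alpha|^2\le C(\eta+|\alpha|\sqrt\eta+|\alpha|^3)$. The last two terms can be absorbed by Young's inequality and by choosing $\eps_0$ small.
\end{proof}

\begin{theorem}\label{thm:scaling}
Let $\Omega\subseteq\R^n$ be non-empty, open and bounded. There are $c,C>0$, depending only on $\Omega$, such that for all $1\le p\le\infty$ and all $\alpha\in\A$
\[
c\min\{|\alpha|,|\alpha|^2\}\le\inf_{\Curl F=\alpha}\|\dist(F,SO(n))\|_{L^p(\Omega)}\le C\min\{|\alpha|,|\alpha|^2\}.
\]
The infimum is taken over $F\in L^p(\Omega;\R^{n\times n})$.
\end{theorem}

\begin{proof}
For the upper bound take $F=Id+W_\alpha$. Then $|F-Id|=|W_\alpha|$ and $|F-e^{W_\alpha}|\le\frac12|W_\alpha|^2$.

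For the lower bound it suffices to treat $p=1$ and $\Omega=B_1$, by H\"older's inequality, restriction to a ball and scaling. Let $\eta=\int_{B_1}\dist(F,SO(n))\,dx$. The case $|\alpha|\le\eps_0$ is Proposition \ref{prop:small}. Otherwise let $r=\eps_0/|\alpha|<1$. After rescaling, the same proposition shows that every ball of radius $r$ in $B_1$ contributes at least $cr^n$ to $\eta$. There are at least $cr^{-n}$ disjoint balls of this kind, so $\eta\ge c$. Testing $\Curl F=\alpha$ with a fixed function then gives $|\alpha|\le C\|F\|_{L^1}\le C(1+\eta)\le C\eta$.
\end{proof}

\begin{theorem}\label{thm:estimate}
Let $\Omega\subseteq\R^n$ be a bounded connected Lipschitz domain. There is $C=C(\Omega)$ with the following property. Let $F\in L^{1^*}(\Omega;\R^{n\times n})$ be such that $\Curl F$ is a bounded measure, let $\alpha\in\A$, and put
\[
\eta=\|\dist(F,SO(n))\|_{L^{1^*}(\Omega)}+|\Curl F-\alpha\,\mathcal L^n|(\Omega).
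\]
Then there is $Q\in SO(n)$ such that
\[
|\alpha|+\|F-Q\|_{L^{1^*}(\Omega)}\le C\left(\eta+\eta^{1/2}\right).
\]
The exponent $\frac12$ cannot be increased, for either term on the left.
\end{theorem}

\begin{proof}
Fix a ball $B\subset\subset\Omega$. Let $F_\delta$ be a mollification of $F$ at a small scale $\delta$, and let $\mu=\Curl F_\delta-\alpha$. The rows of $\mu$ are smooth closed $2$-forms on $\overline B$, and $\|\mu\|_{L^1(B)}\le\eta$. The averaged Poincar\'e operator \cite[Section 4]{IL93} provides $G$ with
\[
\Curl G=\mu,\qquad|G(x)|\le C\int_B\frac{|\mu(y)|}{|x-y|^{n-1}}\,dy\quad\text{in }B.
\]
Hence $\|G\|_{L^1(B)}\le C\eta$. We apply Theorem \ref{thm:scaling} with $p=1$ to $F_\delta-G$ and let $\delta\to0$. This gives $\min\{|\alpha|,|\alpha|^2\}\le C\eta$, and so $|\alpha|\le C(\eta+\eta^{1/2})$. Since $|\Curl F|(\Omega)\le\eta+C|\alpha|$, the estimate follows from \eqref{eq:CG}.

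For optimality we use the field $F=Id+W_\alpha$, as in the planar example of \cite{GA}. It satisfies $\eta\le C|\alpha|^2$, whereas $\|F-Q\|_{L^{1^*}(\Omega)}\ge c|\alpha|$ for every constant matrix $Q$. Letting $\alpha\to0$ rules out every exponent larger than $\frac12$.
\end{proof}

\end{document}
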